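\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ded}{ded}

\title[Recursively saturated Borel models]{Recursively saturated Borel models of stable and dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct recursively saturated models with a prescribed Scott set, explicitly and for all Scott sets at once. Every stable theory has a Borel model that does this for the Scott sets closed under the jump, and this model is saturated when the theory is superstable. Every dependent (NIP) theory with definable Skolem functions has one for the Scott sets closed under the $\omega$-jump. For real closed fields no closure is needed. In contrast, we give a dependent theory that has no Borel $\aleph_0$-saturated model.
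\end{abstract}

\maketitle

\section{Introduction}

A structure is recursively saturated, in the sense of Barwise and Schlipf \cite{bs}, when it realizes all computable types over finite sets of parameters. In arithmetic and in ordered algebra, the types realized in such a structure are measured by a Scott set.

\begin{dfn}(\cite{mm,dklm})
Let $S\subseteq 2^\omega$ be a Scott set. A structure $M$ for a computable language is {\em $S$-saturated} if
\begin{enumerate}[(i)]
\item the type of every finite tuple of $M$ is in $S$, and
\item whenever $p(x,\bar y)\in S$ and $p(x,\bar a)$ is finitely satisfiable in $M$, it is realized in $M$.
\end{enumerate}
\end{dfn}

\noindent D'Aquino, Kuhlmann and Lange \cite{dkl} described the recursively saturated real closed fields by means of a Scott set and the natural valuation. Such a description raises two questions, which make sense for any theory. Which Scott sets occur? Can the models be written down?

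For Peano arithmetic the first question is Scott's problem, which Knight and Nadel \cite{kn} answered for Scott sets of size at most $\aleph_1$. Dolich, Knight, Lange and Marker \cite{dklm} removed the bound on the size for o-minimal theories and Presburger arithmetic, by transfinite induction. The second question belongs to Friedman's Borel model theory (see \cite{st,mn}). Woodin asked whether every Borel Scott set comes from a Borel model of arithmetic (see \cite{mn}). It was announced in \cite{fom} that every countable theory has a Borel $\aleph_0$-saturated model, but we know of no published proof. Combase \cite{com} asked which theories have a Borel $\aleph_1$-saturated model, and gave a partial answer for superstable theories.

Here we treat the two questions together. We build a single Borel model of a theory $T$ whose elements coded in $S$ form an $S$-saturated elementary submodel, where $S$ ranges over the Scott sets that contain $T$ and are
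\begin{enumerate}[(a)]
\item closed under the jump, if $T$ is stable (Theorem \ref{stable});
\item closed under the $\omega$-jump, if $T$ is dependent and has definable Skolem functions (Theorem \ref{nip});
\item arbitrary, if $T$ is the theory of real closed fields (Theorem \ref{rcf}).
\end{enumerate}
So the analogues of Scott's problem and of Woodin's question both have positive answers in these cases. We also obtain a Borel saturated model of every superstable theory. Finally, the Skolem functions in (b) cannot be dispensed with: some dependent theory has no Borel $\aleph_0$-saturated model (Theorem \ref{counter}). In particular, the statement announced in \cite{fom} is false.

\section{Preliminaries}

Throughout, $T$ is a complete theory with infinite models in a computable language, and $\mathbb U$ is a monster model of $T$. We choose $\mathbb U$ so that its reducts are also sufficiently saturated and strongly homogeneous.

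\subsection{Scott sets}

A {\em Scott set} is a nonempty set $S\subseteq 2^\omega$ that is closed under join and Turing reducibility, and contains a path through each infinite binary tree that it contains. We code formulas, types and real numbers by elements of $2^\omega$ in the usual way. A consistent set of formulas in $S$ has a completion in $S$. Every $S$-saturated structure is recursively saturated, and $2^\omega$-saturation is $\aleph_0$-saturation.

\subsection{Borel models}

\begin{dfn}
A {\em Borel model} is a structure $M$ together with a map from a Borel set $B\subseteq 2^\omega$ of {\em codes} onto $M$ such that, for every formula (equality included), the tuples of codes that satisfy it form a Borel set. The model is {\em injective} if each element has only one code. We write $M[S]$ for the set of elements with a code in $S$. We say that $M$ {\em represents} $S$ if $M[S]\prec M$ and $M[S]$ is $S$-saturated.
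\end{dfn}

Injective Borel models are Friedman's totally Borel models. If $M$ represents a Borel Scott set $S$, then $M[S]$ is itself a Borel model. If $M$ represents $2^\omega$, then $M$ is $\aleph_0$-saturated.

\begin{fact}\label{dst}(\cite[\S\S 8, 18, 29]{kec})
A Borel relation with nonempty sections has a $C$-measurable choice function. The $C$-measurable functions include the Borel functions, are closed under composition, and have the Baire property. Preimages of comeagre sets under continuous open maps are comeagre.
\end{fact}

\subsection{Some valuation theoretic notions}

Let $G=\bigoplus_{\Q}\R$, ordered lexicographically. For a Scott set $S$, let $G_S$ be the subgroup of elements whose coordinates are in $S$. Let $H=\R((G))$ be the field of Hahn series, with natural valuation $v$ and monomials $t^g$. The {\em length} of a series is the order type of its support. Its {\em truncations} are its initial segments. For $A\subseteq H$, we write $RC(A)$ for the real closure of $\Q(A)$ in $H$.

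\begin{fact}\label{hahn}
\begin{enumerate}[(a)]
\item (Harnik and Ressayre; see \cite{dkl,dklm}) The ordered group $G_S$ is $S$-saturated.
\item (\cite{mr,vdd}) Let $k\subseteq\R$ be real closed and $\Gamma\subseteq G$ divisible. If $A\subseteq k((\Gamma))$ contains $k\cup t^\Gamma$ and is closed under truncation, then $RC(A)$ is closed under truncation.
\item (\cite{de}) If $\varepsilon$ is an $\varepsilon$-number, the series of length less than $\varepsilon$ form a real closed subfield of $H$.
\end{enumerate}
\end{fact}

\section{Background on stable and dependent theories}

Let $T$ be stable, and let $I$ be a family of finite sets that is closed under subsets. Consider models $M_u\prec\mathbb U$, for $u\in I$, with $M_v\subseteq M_u$ whenever $v\subseteq u$. Put $A_u=\bigcup_{v\subsetneq u}M_v$. The system is {\em independent} if, for each $u$, the type of $M_u$ over $\bigcup\{M_v\mid u\not\subseteq v\}$ does not fork over $A_u$.

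\begin{theo}\label{systems}\cite[II.2 and XII.2]{sh}
Let $T$ be stable.
\begin{enumerate}[(i)]
\item Types over arbitrary sets are definable.
\item List $I$ as $u_0,u_1,\ldots$, with every set after its proper subsets. If no $\tp(M_{u_i}/\bigcup_{j<i}M_{u_j})$ forks over $A_{u_i}$, then the system is independent.
\item Suppose that the system is independent, $\bar b_l\in M_{u_l}$, and $\varphi(\bar b_1,\ldots,\bar b_n)$ holds. For every $w\in I$ there are $\bar b'_l\in M_{u_l\cap w}$ that satisfy $\varphi$, with $\bar b'_l=\bar b_l$ whenever $u_l\subseteq w$.
\end{enumerate}
\end{theo}

A sequence $(d_n)_{n<\omega}$ is {\em eventually indiscernible} if every formula without parameters has constant truth value on the increasing tuples from some final segment. Let $\ded\lambda$ be the supremum of the number of cuts in a linear order of size $\lambda$. A tree with $\lambda$ nodes has at most $\ded\lambda$ branches.

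\begin{theo}\label{dependent}
\begin{enumerate}[(i)]
\item \cite{guide,ros} If $T$ is dependent and $(d_n)$ is eventually indiscernible, then the truth value of $\varphi(d_n,\bar b)$ is eventually constant, for all $\varphi$ and all $\bar b\in\mathbb U$.
\item \cite{sh,mit} If ZFC proves that there are at most $(\ded\lambda)^{\aleph_0}$ $1$-types over each model of $T$ of infinite size $\lambda$, then $T$ is dependent.
\end{enumerate}
\end{theo}

Part (ii) is the usual absoluteness argument. A theory with the independence property has $2^\lambda$ $1$-types over some model of size $\lambda$, and $(\ded\lambda)^{\aleph_0}<2^\lambda$ holds for some $\lambda$ in Mitchell's forcing extension.

\section{Recursively saturated models of stable theories}

Mariou \cite{mar} built saturated models of superstable theories from indiscernibles, and Borel models of monadically stable theories are constructed in \cite{bno}. We use an independent system indexed by the finite sets of reals.

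\begin{theo}\label{stable}
Let $T$ be stable. Then $T$ has an injective Borel model $M$ that represents every Scott set containing $T$ and closed under the jump. If $T$ is superstable, then $M$ is saturated, of cardinality $2^{\aleph_0}$.
\end{theo}

\begin{proof}
For each finite $u\subseteq 2^\omega$ we define a complete theory $D_u\supseteq T$ with constants $c_{v,n}$, for $v\subseteq u$ and $n<\omega$. It will be the elementary diagram of a model $M_u$ whose elements are named by these constants. We require that
\begin{enumerate}[(a)]
\item $D_v\subseteq D_u$ for $v\subseteq u$, and the system $(M_v)_{v\subseteq u}$ is independent;
\item $D_u$ is arithmetical in $T$ and the members of $u$, by a definition that depends only on $|u|$.
\end{enumerate}
The constants are numbered using the lexicographic order on $u$. We proceed by induction on $|u|$, and prove the following claim along the way.

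\begin{claim}\label{amalgam}
There is exactly one complete theory $E_u\supseteq T$, in the constants $c_{v,n}$ with $v\subsetneq u$, that contains these $D_v$ and makes $(M_v)_{v\subsetneq u}$ independent. It is uniformly arithmetical in $T$ and the $D_v$.
\end{claim}

\begin{proof}
List the proper subsets of $u$ as $v_0,v_1,\ldots$, with every set after its proper subsets. Suppose that the $M_{v_j}$ with $j<i$ have been placed in $\mathbb U$ as an independent system, with union $N$. By the claim for $v_i$, the set $A_{v_i}\subseteq N$ satisfies $E_{v_i}$. So $D_{v_i}$ is a type over $A_{v_i}$, and we realize a nonforking extension of it to $N$. The enlarged system is independent by Theorem \ref{systems}(ii). This proves existence.

Now take any independent placement, a tuple $\bar c\in M_{v_i}$ and a formula $\varphi(\bar x,\bar y)$. By Theorem \ref{systems}(i) there is a formula $\theta(\bar y,\bar a)$, with $\bar a\in A_{v_i}$, such that
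\begin{equation}\label{def}
\varphi(\bar c,\bar b)\leftrightarrow\theta(\bar b,\bar a)
\end{equation}
for all $\bar b\in A_{v_i}$. Such a formula can be found arithmetically in $D_{v_i}$. If some $\bar b\in N$ violated (\ref{def}), then Theorem \ref{systems}(iii) with $w=v_i$ would give a violation in $A_{v_i}$, because $v_j\cap v_i\subsetneq v_i$ for $j<i$. So (\ref{def}) holds on $N$. Hence the type of $N\cup M_{v_i}$ is determined by, and uniformly arithmetical in, $D_{v_i}$ and the type of $N$.
\end{proof}

Let each $r\in 2^\omega$ code, through its even digits, a set $p_r$ of formulas in the variables $x,y_0,y_1,\ldots$. Let $r$ be the $j$-th member of $u$, where $j<|u|$, and substitute the constants of $D_{u\setminus\{r\}}$ for the $y_i$. If $p_r$ becomes a complete type over $M_{u\setminus\{r\}}$, add $p_r(c_{u,j})$ to $E_u$. Do this for every $r\in u$. Then add Henkin axioms, with the $c_{u,n}$ for $n\ge|u|$ as witnesses. The resulting theory is consistent, and we let $D_u$ be its leftmost completion. Condition (b) is clear, and (a) follows from Theorem \ref{systems}(ii).

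Let $M$ be the directed union of the $M_u$. Theorem \ref{systems}(iii), applied to $x=y$, gives $M_u\cap M_v=M_{u\cap v}$. So each element lies in a least $M_u$. We code it by $(u,n)$, where $n$ is least such that $c_{u,n}$ names it. By (b), this makes $M$ an injective Borel model.

Let $S$ contain $T$ and be closed under the jump. Then $M[S]=\bigcup_{u\subseteq S}M_u$ is an elementary submodel of $M$, and its types are in $S$ by (b). Let $p\in S$ and $\bar a\in M_v$, where $v\subseteq S$, and suppose that $p(x,\bar a)$ is finitely satisfiable. It extends to a complete type over $M_v$ that is in $S$. This type is $p_r$ for some $r\in S\setminus v$, and so it is realized in $M_{v\cup\{r\}}\subseteq M[S]$. Thus $M$ represents $S$.

Finally, let $T$ be superstable. Let $A\subseteq M$ have size less than $2^{\aleph_0}$, and let $q$ be a complete type over $M$. We realize $q|A$. The type $q$ does not fork over some finite set, hence over some $M_v$. Choose $J\supseteq v$ of size less than $2^{\aleph_0}$ with $A\subseteq\bigcup_{w\subseteq J}M_w$. Choose $r\notin J$ with $p_r=q|M_v$, and let $c\in M_{v\cup\{r\}}$ realize $p_r$. For finite $w$ with $v\subseteq w\subseteq J$, Theorem \ref{systems}(iii) shows that $\tp(c/M_w)$ is finitely satisfiable in $M_v$. It is therefore the unique nonforking extension of $q|M_v$, which is $q|M_w$. So $c$ realizes $q|A$. It follows that $M$ has size $2^{\aleph_0}$ and is saturated.
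\end{proof}

\section{Recursively saturated models of dependent theories}

The next theorem applies to o-minimal expansions of real closed fields, such as the real exponential field, and also to Presburger arithmetic and $p$-adically closed fields. The idea of coding invariant types by sequences comes from Hrushovski and Pillay \cite{hp} and Simon \cite{ros}.

\begin{theo}\label{nip}
Let $T$ be dependent, with definable Skolem functions. Then $T$ has a Borel model that represents every Scott set containing $T$ and closed under the $\omega$-jump. If $T$ is also o-minimal, closure under the jump suffices.
\end{theo}

\begin{proof}
We define {\em nodes} by recursion. A node $\nu$ consists of a finite, possibly empty, tuple $\bar\mu$ of previously defined nodes, called its predecessors, and a sequence $(t_n)_{n<\omega}$ of indices for $\emptyset$-definable functions of $|\bar\mu|$ variables. A node is thus a finite tree of reals, and we code it by one real. Order the nodes first by the height of this tree and then lexicographically. A finite set of nodes is {\em closed} if it contains the predecessors of its members.

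By induction on $|w|$, we say when a closed set $w$ is {\em admissible}, and in that case we define a complete type $\pi_w$ in the variables $x_\mu$, for $\mu\in w$. The empty set is admissible, with $\pi_\emptyset=T$. Otherwise let $\nu=(\bar\mu,(t_n))$ be the largest node of $w$. Then $w'=w\setminus\{\nu\}$ is closed. We call $w$ admissible if $w'$ is admissible and, for $\bar a\models\pi_{w'}$, the sequence $d_n=t_n(\bar a_{\bar\mu})$ is eventually indiscernible. We then put
\begin{equation*}
\varphi(x_\nu,\bar x_{w'})\in\pi_w\iff\varphi(d_n,\bar a)\text{ holds for all large }n.
\end{equation*}
This is a complete type by Theorem \ref{dependent}(i).

If $w_0\subseteq w$ is closed and $w$ is admissible, then $w_0$ is admissible and $\pi_{w_0}\subseteq\pi_w$. Indeed, if $\nu\notin w_0$, apply the induction hypothesis to $w_0\subseteq w'$. If $\nu\in w_0$, then $\nu$ is the largest node of $w_0$, and we apply it to $w_0\setminus\{\nu\}\subseteq w'$. The condition imposed at $\nu$ depends only on the type of its predecessors. So a further induction shows that the union of two admissible sets is admissible.

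Hence there are elements $a_\nu\in\mathbb U$ that realize all the $\pi_w$ simultaneously. Let $M$ be their definable closure, which is a model of $T$. A code consists of an admissible set $w$ and an index for a definable function $f$, and it names $f(\bar a_w)$. For fixed $|w|$, both admissibility and $\pi_w$ are uniformly arithmetical in $T$ and $w$. So $M$ is a Borel model.

Let $S$ contain $T$ and be closed under the $\omega$-jump. Then $M[S]$ is definably closed, hence elementary in $M$, and its types are in $S$. Let $w\subseteq S$ be admissible, let $p\in S$, and suppose that $p(x,\bar a_w)$ is finitely satisfiable. Using $z=p\oplus\pi_w$, find definable functions $t_n$ such that $t_n(\bar a_w)$ satisfies the first $n$ formulas of $p$.

Ramsey's theorem has arithmetical solutions \cite{joc}, and $z^{(\omega)}$ can find them. So $z^{(\omega)}$ computes a decreasing sequence of infinite sets, the $i$-th of which is homogeneous for the $i$-th formula on the sequence $(t_n(\bar a_w))$. Diagonalizing gives an eventually indiscernible subsequence that is computable in $z^{(\omega)}$. Together with $w$, this subsequence is a node $\nu\in S$. The set $w\cup\{\nu\}$ is admissible, and $a_\nu$ realizes $p$. So $M$ represents $S$.

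If $T$ is o-minimal, repeat the construction with weakly monotone sequences in place of eventually indiscernible ones. These also satisfy the conclusion of Theorem \ref{dependent}(i), and a weakly monotone subsequence can be found arithmetically in $z$.
\end{proof}

\section{Recursively saturated real closed fields}

For real closed fields the jumps can be avoided. We follow the division into three cases used in \cite{dkl}, and make the immediate case canonical by truncation, as in \cite{mr}.

\begin{dfn}
A {\em tower} is a tuple $(f_1,\ldots,f_n)$ from $H$ such that, with $K_j=RC(f_1,\ldots,f_j)$, each $f_j$ lies outside $K_{j-1}$ and is a real number, a monomial, or a series of limit length whose proper truncations lie in $K_{j-1}$. We call $K_n$ the {\em field of the tower}. The tower is {\em over $S$} if its type is in $S$ and the exponents of its monomial entries are in $G_S$.
\end{dfn}

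Let $k$ be the real closure of the real entries of a tower, and $\Gamma$ the $\Q$-span of the exponents of its monomial entries. By Fact \ref{hahn}(b) and induction, its field $K$ is closed under truncation, and $k\cup t^\Gamma\subseteq K\subseteq k((\Gamma))$.

\begin{theo}\label{rcf}
The union $R$ of the fields of all towers is a Borel real closed field that represents every Scott set $S$. Here $R[S]$ is the union of the fields of the towers over $S$.
\end{theo}

\begin{proof}
We begin with two claims.

\begin{claim}\label{separate}
Let $K$ be the field of a tower. Let $f$ have limit length, with its proper truncations in $K$. If $f$ is not a truncation of $e\in H$, then some element of $K$ lies strictly between $e$ and $f$.
\end{claim}

\begin{proof}
There is $\gamma$ in the support of $f$ with $v(e-f)<\gamma$. Let $b$ be the truncation of $f$ below $\gamma$. For a large integer $N$, the interval with endpoints $b\pm Nt^\gamma\in K$ has $f$ in its interior and does not contain $e$.
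\end{proof}

\begin{claim}\label{directed}
The fields of the towers over $S$ form a directed family.
\end{claim}

\begin{proof}
Let $\bar f$ and $\bar h$ be towers over $S$. Append the $h_j$ to $\bar f$ in order, skipping those that already lie in the field generated so far. The result is a tower. We show that its type stays in $S$.

Let $L=RC(\bar f,h_1,\ldots,h_{j-1})$, and assume that the type of these generators is in $S$. If $h_j\in L$, then $h_j$ is definable from them. Otherwise it suffices, by quantifier elimination, to compute the cut of $h_j$ over $L$ from an element of $S$.

Suppose that $h_j$ is a real or has limit length. Then each $e\in L$ is separated from $h_j$ by an element of $RC(h_1,\ldots,h_{j-1})$. For a real this holds because $h_j$ is not in the residue field of $L$. For a series it follows from Claim \ref{separate}, since $L$ is closed under truncation. We search for a separating element, using the types of $\bar h$ and of the generators of $L$.

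Suppose that $h_j=t^g$. Then $g$ is not in the value group $\Gamma$ of $L$. Given $e>0$ in $L$, search for $\gamma\in\Gamma$ and $N$ with $t^\gamma/N<e<Nt^\gamma$. Then $e<t^g$ if and only if $\gamma>g$. This comparison is computed from the type of a fixed finite tuple of $G_S$, which is in $S$ by Fact \ref{hahn}(a).
\end{proof}

So $R[S]$ is a real closed field whose types are in $S$. Let $K$ be the field of a tower $\bar f$ over $S$, with residue field $k$ and value group $\Gamma$. Let $p(x,\bar f)\in S$ be a complete type that is not realized in $K$. Let $K'$ be the real closure of $K(x)$, where $x$ realizes $p$ in some extension of $K$.

We find $x'\in K'\setminus K$ and $h\in H$ with the same cut over $K$, such that $(\bar f,h)$ is a tower, and such that the exponent of $h$ is in $G_S$ if $h$ is a monomial. This suffices. Indeed, the type of $(\bar f,h)$ is then that of $(\bar f,x')$, which is computable from $p$. So the new tower is over $S$, and its field is isomorphic to $K'$ over $K$.

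\noindent
{\bf Case} 1 ({\em New residue}) - Some finite $x'\in K'$ has residue outside $k$.

Let $h\in\R$ be this residue. A rational number separates each element of $K$ from both $h$ and $x'$.

\noindent
{\bf Case} 2 ({\em New value}) - Some positive $x'\in K'$ has $v(x')\notin\Gamma$.

For $\gamma\in\Gamma$ we have $v(x')<\gamma$ if and only if $x'>t^\gamma$. So the cut of $v(x')$ over $\Gamma$ is computable from $p$. By Fact \ref{hahn}(a) it is realized by some $g\in G_S$. Let $h=t^g$.

\noindent
{\bf Case} 3 ({\em Immediate extension}) - Neither of the above holds.

Let $x'=x$ and $h_0=0$. Given $h_\alpha\in K$, let $h_{\alpha+1}=h_\alpha+ct^\gamma$, where $\gamma=v(x-h_\alpha)\in\Gamma$ and $c\in k$ is the residue of $(x-h_\alpha)/t^\gamma$. At a limit stage take the series whose proper truncations are the earlier ones, and stop if it is not in $K$. The exponents increase, so we do stop, with a series $h$ of limit length. The intervals in the proof of Claim \ref{separate} contain both $h$ and $x$. So these elements have the same cut over $K$.

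Thus $R[S]$ is $S$-saturated. It is elementary in $R=R[2^\omega]$ by model completeness.

It remains to give the codes. By Fact \ref{hahn}(c) and induction, the elements of $K_j$ have length less than $\varepsilon_j$. So $R$ lies in the real closed field $H_0$ of series of length less than $\varepsilon_\omega$. As a set, $H_0$ is a countable union of Borel subsets of the spaces $(G\times\R)^\alpha$, with $\alpha$ countable, and the order and the graphs of the field operations are Borel. The semialgebraic functions over $\Q$ are therefore Borel on $H_0$. A series has only countably many truncations, so the towers form a Borel set.

Code a tower by its type, the kinds of its entries, and the exponents of its monomial entries. This map is Borel. It is injective, since a real is determined by its cut, and by Claim \ref{separate} an entry of limit length is determined by its cut over the preceding field. So its range and its inverse are Borel. A tower is over $S$ exactly when its code is in $S$. Finally, code an element of $R$ by the code of a tower and an index for a semialgebraic function.
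\end{proof}

\section{A dependent theory with no Borel $\aleph_0$-saturated model}

\begin{theo}\label{counter}
There is a complete dependent theory in a countable language that has no Borel $\aleph_0$-saturated model.
\end{theo}

The theory is a double cover of a valued vector space, in the spirit of the covers in \cite{hr}. The obstruction is a Baire category form of the classical fact that a separable Hilbert space carries no uncountable family of anticommuting symmetries.

\begin{proof}
Let $D=\Q_{\ge0}$, and let $K$ be the set of finitely supported functions from $D$ to $\omega$. Let $V$ be the $\mathbb F_2$-vector space with basis $K$. For $e>0$, let $K_e$ be the set of restrictions of these functions to $[0,e)$, and let $V_e$ have basis $K_e$. Restriction induces a linear map $w\mapsto w|e$ from $V$ onto $V_e$. We put $w|0=0$ and $w|\infty=w$, and let $v(w)$ be the largest $e\in D\cup\{\infty\}$ with $w|e=0$.

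We call $(V,+,K;D,<;v)$ the {\em base}. In any model of its theory, a {\em level} is a nonzero element $e$ of $D\cup\{\infty\}$. We write $V_e$ for $V/\{w\mid v(w)\ge e\}$, and $K_e$ for the image of $K$ in $V_e$. The base has the following first order properties.
\begin{enumerate}[(1)]
\item The map $v$ is a valuation, $D$ is dense with least element $0$ and no largest element, and $K_e$ is linearly independent at every level $e$.
\item For $w\in V$ and $m<\omega$, the maximum
\[v_m(w)=\max\{v(w+k_1+\cdots+k_j)\mid j\le m,\ k_i\in K\}\]
exists.
\item For $k\in K$ and $e\in D$ there are infinitely many elements of $K$ whose differences from $k$, and from each other, have value $e$.
\item For $b_1,\ldots,b_n\in V$, $e\in D$ and $m<\omega$ there is $u$ with $v(u)\ge e$ and $v_m(u+b_i)\le e$ for all $i$.
\end{enumerate}
Property (2) holds because each $w$ involves only finitely many basis elements. For (4), take an even number, greater than $m$, of elements of $K$ that agree below $e$ and take distinct values at $e$ not taken by the basis elements occurring in the $b_i$. Let $u$ be their sum.

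If $w|e$ is in the span of $K_e$, we say that $w$ has {\em finite weight at $e$}. The members of $K_e$ that occur in $w|e$ are then its {\em components} at $e$.

We now add the cover. For $0<e\in D$, let $C_e$ be the group generated by a central element $-1$ of order two and involutions $\gamma_\kappa$, for $\kappa\in K_e$, with $\gamma_\kappa\gamma_{\kappa'}=-\gamma_{\kappa'}\gamma_\kappa$ for $\kappa\ne\kappa'$. This is the Clifford group on $K_e$, a central extension of $V_e$ by $\{\pm1\}$. Add a sort $C$ for the disjoint union of the $C_e$. We keep the level of each element, the projections $C_e\to V_e$, and the action $k\cdot c=\gamma_{k|e}c$ of $K$ on $C_e$. We do not keep the group multiplication. Let $T$ be the theory of this countable structure, with a constant for each element.

In any model of $T$, the map $C_e\to V_e$ is two-to-one, and we write $-c$ for the other point in the fibre of $c$. For $c\in C_e$, the element $k\cdot c$ depends only on $k|e$ and $c$, and it lies over the image of $c$ plus $k|e$. Moreover,
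\begin{equation}\label{anti}
\begin{gathered}
k\cdot(-c)=-(k\cdot c),\qquad k\cdot k\cdot c=c,\\
k\cdot l\cdot c=-\,l\cdot k\cdot c\quad\text{if }k|e\ne l|e.
\end{gathered}
\end{equation}

We first describe the types of the base, in its language without constants. Work in $\mathbb U$. A {\em closed pair} $(A,E)$ consists of a small subspace $A\subseteq V$ and a small set $E\subseteq D$ containing $0$ and $v(A\setminus\{0\})$, such that each $v_m(a)$, for $a\in A$, is attained with the $k_i$ in $K\cap A$. Equivalently, whenever $a\in A$ has finite weight at a level of $\mathbb U$, its components there are restrictions of elements of $K\cap A$. Elementary submodels give closed pairs, and isomorphisms of closed pairs preserve each $v_m$.

\begin{claim}\label{qe}
Every isomorphism $f$ between closed pairs is elementary in the base.
\end{claim}

\begin{proof}
Let $(A,E)$ be the domain of $f$. By back and forth, it suffices to extend $f$ to an isomorphism of closed pairs that is defined at a given element.

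\noindent
{\bf Case} 1 - The element is in $D$.

Add it to $E$, and use density and saturation.

\noindent
{\bf Case} 2 - The element is $k\in K\setminus A$.

By Case 1 we may assume that $E$ contains $v(k+a)$ for all $a\in K\cap A$. If $b\in A$ and $b+k$ has finite weight at a level, then so does $b$. So $A+\langle k\rangle$ satisfies the condition on components, and $k$ is its only new element of $K$. If $b|e=k|e$ at a level $e$, then $b|e=a|e$ for some $a\in K\cap A$. Hence
\[v(b+k)=\max_{a\in K\cap A}\min\{v(b+a),v(a+k)\},\]
where an empty maximum is $0$.

So it suffices to find $k'\in K$ with $v(k'+f(a))=f(v(k+a))$ for all $a\in K\cap A$. Among finitely many such $a$, choose one for which $e=v(k+a)$ is largest. All but finitely many of the elements given by (3) for $f(a)$ and $f(e)$ satisfy these finitely many equations. Now use saturation.

\noindent
{\bf Case} 3 - The element is an arbitrary $w\in V$.

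Apply Case 2 repeatedly, until every $v_m(w+a)$ with $a\in A$ is attained with elements of $K\cap A$. We may assume that $w$ is still not in $A$, and that $v(w+A)\subseteq E$. Then $(A+\langle w\rangle,E)$ is closed and has no new element of $K$. It suffices to find $w'$ with
\[v_m(w'+f(a))=f(v_m(w+a))\quad\text{for all }a\in A\text{ and }m<\omega.\]
Indeed, these values are then attained with elements of $K\cap f(A)$, so $w\mapsto w'$ gives an isomorphism of closed pairs.

Consider $a_1,\ldots,a_n\in A$ and $m\le m_0$. The largest of the values $v_{m_0}(w+a_i)$ has the form $e=v(w+a^*)$ with $a^*\in A$, and
\[v_m(w+a_i)=\min\{e,v_m(a^*+a_i)\}.\]
Take $u$ as in (4) for the elements $f(a^*+a_i)$, the value $f(e)$ and the number $m_0$. Then $w'=f(a^*)+u$ satisfies these finitely many equations. Again use saturation.
\end{proof}

\begin{claim}\label{isnip}
The theory $T$ is dependent.
\end{claim}

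\begin{proof}
Let $N\prec\mathbb U$ have size $\lambda$, and let $w\in V$. Let $I$ be the set of levels $e$ at which $w+a$ has finite weight for some $a\in V(N)$. For $e\in I$, let $F_e$ be the set of components of such a $w+a$ that are not restrictions of elements of $K(N)$. Since $N$ is closed, $F_e$ does not depend on $a$. If $e'<e$, each member of $F_{e'}$ is the restriction of a member of $F_e$. So $|F_e|$ is nondecreasing in $e$.

The set $I$ is the union of the intervals $(0,v_m(w+a)]$, so it has a cofinal subset of size at most $\lambda$. If $|F_e|$ is unbounded, then $I$ has countable cofinality. If it is bounded, the restriction maps are eventually bijections, and saturation gives finitely many elements of $K$ that restrict to $F_e$ for all large $e\in I$. In either case there are $k_0,k_1,\ldots\in K$ whose restrictions include every $F_e$. So $V(N)$, the $k_i$ and $w$ span the first coordinate of a closed pair.

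Adjoin these countably many elements one at a time. Adjoining $x$ to a subspace $A$ creates at most one new value, since $v(x+a)<v(x+b)$ implies $v(x+a)=v(a+b)$. Let $E$ be the set of values after this step. The step is described by the cut of the new value, and by the set of balls $\{y\mid v(y+a)\ge e\}$, with $a\in A$ and $e\in E$, that contain $x$. This set is an initial segment of a branch in a tree of size $\lambda$. So there are at most $\ded\lambda$ possibilities at each step. By Claim \ref{qe}, there are at most $(\ded\lambda)^{\aleph_0}$ types of $w$ over $N$ in the base. The same bound holds for pairs $(w,e)$ with $e\in D$.

Next, every automorphism $\sigma$ of the base of $\mathbb U$ that fixes the base of $N$ pointwise extends to an automorphism of $\mathbb U$ over $N$. By (1) and (\ref{anti}), the Clifford group on $K_e$ acts freely on $C_e$, and its orbits are the preimages of the cosets of the span of $K_e$. Choose a point $c$ in each orbit, taking $c\in N$ if possible. Choose $c^*$ over the $\sigma$-image of the projection of $c$, taking $c^*=c$ if $c\in N$. Then $\gamma c\mapsto\sigma(\gamma)c^*$ extends $\sigma$ to an automorphism. It fixes $N$, because two points of $N$ in the same orbit differ, up to sign, by a product of elements of $K(N)$.

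So the type over $N$ of a base element is determined by its type in the base. Likewise, the base type of a pair $(w,e)$ gives at most two types for the points of $C_e$ over $w|e$. Hence there are at most $(\ded\lambda)^{\aleph_0}$ $1$-types over $N$, and Theorem \ref{dependent}(ii) applies.
\end{proof}

Suppose now that $M$ is a Borel $\aleph_0$-saturated model of $T$. Let $P$ be the inverse limit of the original countable groups $V_n$, for $n=1,2,\ldots$, each with the discrete topology. This is a Polish group. Let $P_n$ be the kernel of $P\to V_n$. The inverse limit $Q$ of the $K_n$ is a closed subset of $P$ without isolated points.

Say that $a\in V(M)$ {\em lifts} $x\in P$ if $a|n$ is the $n$-th coordinate of $x$ for every $n$. Since the original elements are named by constants, this is a Borel relation between $x$ and the code of $a$. By saturation, every $x\in P$ has a lift, and every $\kappa\in Q$ has a lift in $K(M)$. Choose such lifts $a(x)$ and $k(\kappa)$ by Fact \ref{dst}. By the same fact, all the sets defined below have the Baire property. For $(x,\kappa)\in P\times Q$, put
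\[\delta(x,\kappa)=v\big(a(x)+k(\kappa)+a(x+\kappa)\big).\]
This value is greater than every natural number. It is invariant under the homeomorphism $\tau(x,\kappa)=(x+\kappa,\kappa)$.

The set $\{(p,q)\mid\delta(p)\le\delta(q)\}$ and its reflection cover $(P\times Q)^2$, so it is not meagre. By the Kuratowski--Ulam theorem, it has a nonmeagre section at some $p$. Choose $d\in D(M)$ above all natural numbers with $d\le\delta(p)$, using saturation if $\delta(p)=\infty$. Then
\[Y=\{q\in P\times Q\mid\delta(q)\ge d\}\]
is nonmeagre and $\tau$-invariant.

By Fact \ref{dst}, choose $c(x)\in C_d$ over $a(x)|d$. For $(x,\kappa)\in Y$ there is a sign $\epsilon(x,\kappa)$ with
\[k(\kappa)\cdot c(x)=\epsilon(x,\kappa)\,c(x+\kappa).\]
Applying $k(\kappa)$ to both sides shows that $\epsilon$ is $\tau$-invariant. So $\epsilon$ is constant on some nonmeagre $\tau$-invariant set $Z\subseteq Y$ with the Baire property. The set $Z$ is comeagre in some $U\times W$, where $U=x_0+P_n$, $W=Q\cap(\kappa_0+P_n)$ and $\kappa_0\in Q$. It is therefore also comeagre in $\tau(U\times W)=(U+\kappa_0)\times W$.

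Consider the four maps that send $(x,\kappa,\kappa')\in U\times W\times W$ to
\[(x,\kappa),\qquad(x,\kappa'),\qquad(x+\kappa,\kappa'),\qquad(x+\kappa',\kappa).\]
Each is a continuous open map into one of these two open sets. Since $Q$ has no isolated points, there is a triple with $\kappa\ne\kappa'$ for which all four pairs lie in $Z$. The four signs agree, so
\[k(\kappa')\cdot k(\kappa)\cdot c(x)=c(x+\kappa+\kappa')=k(\kappa)\cdot k(\kappa')\cdot c(x).\]
But $\kappa$ and $\kappa'$ differ at some natural number level, which is below $d$. So $k(\kappa)|d\ne k(\kappa')|d$, and this contradicts (\ref{anti}).
\end{proof}

\begin{cor}
If ZFC is consistent with an inaccessible cardinal, then ZF with dependent choice does not prove that every countable dependent theory has an $\aleph_0$-saturated model.
\end{cor}

\begin{proof}
Work in $L(\R)$ of Solovay's model \cite{sol}. There dependent choice holds, all sets of reals have the Baire property, and every relation on the reals with nonempty sections has a choice function on a comeagre set. Every set is an image of $\alpha\times\R$ for some ordinal $\alpha$. So, given any $\aleph_0$-saturated model of the theory above, we can choose $a(x)$, $k(\kappa)$ and $c(x)$ on comeagre sets, by first minimizing the ordinal. The last part of the proof of Theorem \ref{counter} then applies, after discarding meagre sets.
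\end{proof}

Our results leave one case of Combase's question open among dependent theories. An unstable dependent theory has an infinite $\bigvee$-definable linear quasi-order over a finite set \cite{lin}. In an $\aleph_1$-saturated model this quasi-order contains an $\omega_1$-chain, and Borel linear quasi-orders contain none \cite{hms}. So a dependent theory with a Borel $\aleph_1$-saturated model is stable. Theorem \ref{stable} gives the converse for superstable theories, but we have not been able to decide it for the remaining stable theories. We also make no claim that the closure conditions in Theorems \ref{stable} and \ref{nip} are optimal.

\end{document}
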